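\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\modd}{mod}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\nExt}{nExt}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Cone}{Cone}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
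\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title{Derived hulls of $n\mathbb{Z}$-exact categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we prove that a small $n$-exact category embeds in an $(n+2)$-angulated category, with the same $n$-extensions, if and only if it is $n\mathbb{Z}$-exact. The embedding can be chosen to preserve all higher extension groups, and its existence is decided by the vanishing of $\Ext^i$ in the optimal range $n<i<2n$. The main step is to complete any $n$-rigid subcategory of an algebraic triangulated category to an $n$-cluster tilting subcategory of a larger one. We also show that a universal embedding need not exist, and that for every $n\geq 2$ some $n\mathbb{Z}$-exact category is not an $n$-cluster tilting subcategory of any exact category. This answers a question of Kvamme in the negative.
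\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}
The $n$-cluster tilting subcategories of Iyama \cite{I1} have been axiomatised in two ways. Inside abelian and exact categories they lead to the $n$-abelian and $n$-exact categories of Jasso \cite{J}. Inside triangulated categories, those stable under the $n$th shift lead to the $(n+2)$-angulated categories of Geiss, Keller and Oppermann \cite{GKO}. For $n=1$ the derived category connects the two theories. Jasso and K\"ulshammer \cite{JKu} raised the problem of attaching an $(n+2)$-angulated derived category to an $n$-abelian category. They showed by an example that it cannot in general be found inside the derived category of the ambient abelian category.

Ebrahimi and Nasr-Isfahani \cite{EN2} call an $n$-exact category {\em $n\ZZ$-exact} if its Yoneda groups $\nExt^k$, $k\geq 1$, form long exact sequences in both variables. They prove that an $n$-cluster tilting subcategory $\cM$ of an exact category has this property exactly when it is $n\ZZ$-cluster tilting, that is, when $\Ext^i(\cM,\cM)=0$ for all $i\notin n\ZZ$ \cite[Theorems 1.1 and 5.1]{EN2}.

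Our first result reduces these infinitely many conditions to finitely many, and shows that they are the only obstruction to an $(n+2)$-angulated derived category. In the statement $\cL(\cM)$ is the target of the Gabriel-Quillen embedding of $\cM$. The definitions are given in Section 2.

\begin{theorem}\label{1.1}
For a small $n$-exact category $\cM$ the following conditions are equivalent.
\begin{itemize}
\item[(1)] $\cM$ is $n\ZZ$-exact.
\item[(2)] For all $Y\in\cM$ and all admissible $n$-exact sequences $X^0\to\cdots\to X^{n+1}$, the sequence
\[
\nExt^1(X^n,Y)\to\nExt^1(X^{n-1},Y)\to\cdots\to\nExt^1(X^0,Y)
\]
is exact.
\item[(3)] For the same data, the sequence
\[
\nExt^1(Y,X^1)\to\nExt^1(Y,X^2)\to\cdots\to\nExt^1(Y,X^{n+1})
\]
is exact.
\item[(4)] $\Ext^i_{\cL(\cM)}(\cM,\cM)=0$ for $n<i<2n$.
\item[(5)] $\cM$ has an angulated embedding into an $(n+2)$-angulated category $(\cF,\Sigma)$.
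\item[(6)] $\cM$ has a derived hull. This is an angulated embedding into an $n\ZZ$-cluster tilting subcategory $\cF$ of an algebraic triangulated category such that, for $X,Y\in\cM$,
\[
\Hom_{\cF}(X,\Sigma^kY)\cong\begin{cases}\nExt^k(X,Y)&\text{if }k>0,\\ 0&\text{if }k<0.\end{cases}
\]
\end{itemize}
\end{theorem}

Thus a small $n$-abelian category has a derived category in this sense precisely when it is $n\ZZ$-abelian. In particular the example of \cite{JKu} has one. Klapproth \cite{Kl1,Kl2} proved that an $n$-extension closed subcategory $\cM$ of an $(n+2)$-angulated category with $\Hom(\Sigma\cM,\cM)=0$ is $n$-exact, and Theorem \ref{1.1} supplies the converse of his construction. For cluster tilting subcategories of a category with enough projectives, the sufficiency of the range $n<i<2n$ follows from the syzygy criterion of Iyama and Jasso \cite[Definition-Proposition 2.15]{IJ}. No projectives are needed here.

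The difficult implication is the existence of a derived hull. It is a consequence of the following completion theorem.

\begin{theorem}\label{1.2}
Let $\cA$ be an $n$-rigid subcategory of a small algebraic triangulated category $\cT$. There are a fully faithful triangle functor from $\cT$ to a small idempotent complete algebraic triangulated category $\cT'$, and an $n$-cluster tilting subcategory $\cU$ of $\cT'$ containing the image of $\cA$. If $\Hom(\cA,\cA[i])=0$ for all $i\notin n\ZZ$, then $\cU$ can be chosen with $\cU[n]=\cU$.
\end{theorem}

Earlier constructions of $(n+2)$-angulated categories from higher exact data need further hypotheses. Iyama \cite[Theorem 1.21]{I2} treats algebras of global dimension at most $n$. The stable categories of \cite{J} and the singularity categories in Kvamme's paper \cite{Kv1} require enough projectives, and send them to zero. The results of Jasso and Muro \cite{JM} and of Tomonaga \cite{To} (see also \cite{MN}) recover a triangulated category from a dg category which already has the structure of a cluster tilting subcategory. In Theorem \ref{1.2} the missing objects have to be created.

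Every small $n$-abelian category is $n$-cluster tilting in an abelian category \cite{EN1,Kv2}. Kvamme \cite[Theorem A]{Kv3} proved the analogue for weakly idempotent complete $n$-exact categories. Together with \cite[Theorem 5.1]{EN2}, this realises every small weakly idempotent complete $n\ZZ$-exact category as an $n\ZZ$-cluster tilting subcategory. Kvamme asks whether his completeness hypothesis can be dropped \cite[Question 1]{Kv3}, after pointing out that \cite[Example 2.5]{E} is not a counterexample. Our last theorem answers this question and shows that Theorem \ref{1.1} is sharp in two respects.

\begin{theorem}\label{1.3}
Let $n\geq 2$.
\begin{itemize}
\item[(1)] For each $j$ with $n<j<2n$ there is an $n$-cluster tilting subcategory $\cM$ of an abelian category such that $j$ is the only degree $i$ with $n<i<2n$ and $\Ext^i(\cM,\cM)\neq0$.
\item[(2)] There is an $n\ZZ$-abelian category which has no universal angulated embedding, in the sense of Definition \ref{5.2}. For $n=2$ one can take the example of \cite{JKu}.
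\item[(3)] There is a small $n\ZZ$-exact category which is not equivalent, as an $n$-exact category, to an $n$-cluster tilting subcategory of any exact category.
\end{itemize}
\end{theorem}

In Section 2 we collect definitions and known results. Section 3 treats higher extension groups and proves Theorem \ref{1.3}(1). Section 4 is devoted to Theorem \ref{1.2}. In Section 5 we prove Theorem \ref{1.1} and Theorem \ref{1.3}(2), and in Section 6 we construct the example of Theorem \ref{1.3}(3).

\subsection{Notation}
We fix $n\geq2$, the case $n=1$ of Theorems \ref{1.1} and \ref{1.2} being classical. Subcategories of additive categories are full and closed under isomorphisms, and ``small'' means essentially small. Morphisms and extensions are composed from right to left. In a triangulated category, $\mathcal X*\mathcal Y$ is the class of objects $E$ which lie in a triangle $X\to E\to Y\to X[1]$ with $X\in\mathcal X$ and $Y\in\mathcal Y$. This operation is associative.

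%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Preliminaries}
This section fixes terminology and states the results that we quote. More details can be found in \cite{B,EN2,GKO,J}.

\subsection{$n$-exact categories}
A complex $X^\bullet:X^0\xrightarrow{d^0}X^1\to\cdots\xrightarrow{d^n}X^{n+1}$ in an additive category $\cM$ is {\em right $n$-exact} if
\[
0\to\Hom(X^{n+1},Y)\to\cdots\to\Hom(X^0,Y)
\]
is exact for all $Y\in\cM$. It is {\em $n$-exact} if the dual condition holds as well. A morphism of $n$-exact sequences is a {\em weak isomorphism} if two cyclically consecutive components are invertible.

An {\em $n$-exact category} \cite[Definition 4.2]{J} is an additive category with a class of {\em admissible} $n$-exact sequences. The maps $d^0$ and $d^n$ of such sequences are the admissible monomorphisms and epimorphisms. The class must be closed under weak isomorphisms, contain the zero sequence, and satisfy the following axioms and their duals.
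\begin{itemize}
\item[(E1)] A composite of admissible monomorphisms is one.
\item[(E2)] If $X^\bullet$ is admissible, every morphism $X^0\to Y^0$ extends to a chain map from $X^0\to\cdots\to X^n$ to a complex $Y^0\to\cdots\to Y^n$, such that the mapping cone is right $n$-exact and $Y^0\to Y^1$ is an admissible monomorphism.
\end{itemize}
In an $n$-abelian category all $n$-exact sequences are taken to be admissible.

The group $\nExt^1(X,Y)$ consists of the admissible sequences from $Y$ to $X$, two being identified if there is a morphism between them with identity end terms \cite[Proposition 4.10]{J}. The group $\nExt^k(X,Y)$ consists of the Yoneda classes of splices of $k$ admissible sequences \cite{Lu}, \cite[Section 5]{EN2}. So its elements are products $\omega\delta$ with $\delta\in\nExt^1(X,Z)$ and $\omega\in\nExt^{k-1}(Z,Y)$, and $(\omega u)\delta=\omega(u\delta)$ for morphisms $u$ of $\cM$. We put $\nExt^0=\Hom$.

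\begin{definition}$($\cite[Definition 5.2]{EN2}$)$
An $n$-exact category $\cM$ is {\em $n\ZZ$-exact} if for all admissible $X^\bullet$ and all $Y\in\cM$ the sequence
\begin{align*}
0\to\Hom(X^{n+1},Y)\to\cdots&\to\nExt^k(X^{n+1},Y)\to\cdots\to\nExt^k(X^0,Y)\\
&\to\nExt^{k+1}(X^{n+1},Y)\to\cdots
\end{align*}
and its covariant counterpart are exact. The connecting maps are given by splicing with $X^\bullet$. An $n$-abelian category with this property is {\em $n\ZZ$-abelian}.
\end{definition}

\subsection{Cluster tilting subcategories}
A subcategory $\cM$ of an exact or triangulated category is {\em $n$-rigid} if $\Ext^i(\cM,\cM)=0$ for $0<i<n$. It is {\em $n$-cluster tilting} if it is functorially finite and
\[
\cM=\{E\mid\Ext^i(E,\cM)=0,\ 0<i<n\}=\{E\mid\Ext^i(\cM,E)=0,\ 0<i<n\}.
\]
In the exact case one also requires that the approximations can be chosen to be inflations and deflations. It is {\em $n\ZZ$-cluster tilting} if moreover $\Ext^i(\cM,\cM)=0$ for $i\notin n\ZZ$. In the triangulated case this means $\cM[n]=\cM$.

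An $n$-cluster tilting subcategory of an idempotent complete exact category is $n$-exact, with the acyclic sequences as admissible ones \cite[Theorem 4.14]{J}. For an arbitrary exact category $\cE$ this description is corrected in \cite{Kv3}. In that generality we use only that admissible sequences become acyclic in the idempotent completion $\widetilde\cE$.

\begin{theorem}$($\cite[Theorem 1]{GKO}$)$\label{2.2}
An $n\ZZ$-cluster tilting subcategory $\cF$ of a triangulated category is $(n+2)$-angulated with $\Sigma=[n]$. Its $(n+2)$-angles $X^0\to\cdots\to X^{n+1}\to\Sigma X^0$ are obtained by splicing triangles $K^{j-1}\to X^j\to K^j\to K^{j-1}[1]$, $1\leq j\leq n$, where $K^0=X^0$ and $K^n=X^{n+1}$. The last map is the composite of the connecting morphisms.
\end{theorem}

Recall that the functors $\Hom(Y,-)$ and $\Hom(-,Y)$ take $(n+2)$-angles to long exact sequences \cite[Proposition 2.5]{GKO}.

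\begin{definition}
An {\em angulated embedding} of an $n$-exact category $\cM$ is a fully faithful additive functor from $\cM$ to an $(n+2)$-angulated category $\cF$, together with a natural isomorphism $\theta:\nExt^1(X,Y)\to\Hom_\cF(X,\Sigma Y)$, such that
\[
X^0\to\cdots\to X^{n+1}\xrightarrow{\theta[X^\bullet]}\Sigma X^0
\]
is an $(n+2)$-angle for every admissible $X^\bullet$. For a {\em derived hull}, as in Theorem \ref{1.1}(6), the isomorphisms for $k>0$ are required to be given by composing values of $\theta$.
\end{definition}

Our examples come from the following algebras. Over a field $\Bbbk$, let $\Lambda_m$ be the path algebra of the linearly oriented quiver $A_{m+1}$ modulo the square of its radical. Its indecomposable modules are the simples $S_0,\dots,S_m$ and the projective-injective modules $P_1,\dots,P_m$, where $P_i$ has top $S_i$ and socle $S_{i-1}$. The module $S_0$ is projective, and $\Ext^i(S_a,S_b)\neq0$ if and only if $i=a-b\geq0$. If $n$ divides $m$, then
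\[
\cM_m=\add(P_1\oplus\cdots\oplus P_m\oplus S_0\oplus S_n\oplus\cdots\oplus S_m)
\]
is $n$-cluster tilting in $\modd\Lambda_m$ \cite[Proposition 6.2]{J}, and hence $n\ZZ$-cluster tilting.

\subsection{Ambient categories}
For a small $n$-exact category $\cM$, let $\cL(\cM)$ be the quotient of $\Mod(\cM)$ by the localising subcategory of weakly effaceable functors. These are the functors all of whose elements are annihilated by admissible epimorphisms. The Grothendieck category $\cL(\cM)$ contains $\cM$ as a full subcategory \cite[Section 3]{E}.

\begin{definition}
An exact category $\cE$ containing the $n$-exact category $\cM$ as a subcategory is {\em ambient} for $\cM$ if the following hold for all $X,Y\in\cM$.
\begin{itemize}
\item[(A1)] $\cM$ is $n$-rigid in $\cE$, and admissible sequences are acyclic in $\cE$.
\item[(A2)] The natural map $\nExt^1(X,Y)\to\Ext^n_\cE(X,Y)$ is bijective.
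\item[(A3)] For $t\geq1$ and $\xi\in\Ext^t_\cE(X,Y)$ there is an admissible epimorphism $p:X'\to X$ in $\cM$ with $\xi p=0$.
\end{itemize}
\end{definition}

\begin{proposition}\label{2.5}
The category $\cL(\cM)$ is ambient for $\cM$. So is every small idempotent complete exact category in which $\cM$ is $n$-cluster tilting.
\begin{proof}
For $\cL(\cM)$, (A1) is proved in \cite[Section 3]{E}, and (A2) is \cite[Theorem 3.5 and Proposition 3.6]{EN2}. A class $\xi$ is annihilated by some epimorphism $E\to X$. The cokernel of this map in $\Mod(\cM)$ is weakly effaceable, so some admissible epimorphism $X'\to X$ factors through $E$. This gives (A3).

In the cluster tilting case (A1) is clear and (A2) is \cite[Theorem 4.2]{EN2}. For (A3), compose a deflation $E\to X$ annihilating $\xi$ with a deflation $X'\to E$, where $X'\in\cM$. The composite is an admissible epimorphism of $\cM$.
\end{proof}
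\end{proposition}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Higher extensions in $n$-exact categories}
In this section $\cE$ is ambient for $\cM$, and $\Ext$ is computed in $\cE$. We show that vanishing in the range $n<i<2n$ propagates to all higher degrees. For $m\geq1$ consider the condition
\[
(V_m)\qquad\Ext^r(\cM,\cM)=0\quad\text{for all }r<mn\text{ with }r\notin n\ZZ.
\]
Condition $(V_1)$ holds by (A1). We split an admissible sequence $X^\bullet$ into conflations
\[
K^{j-1}\xrightarrow{\iota_{j-1}}X^j\xrightarrow{q_j}K^j\qquad(1\leq j\leq n),
\]
where $K^0=X^0$ and $K^n=X^{n+1}$, and we denote their classes by $\varepsilon_j\in\Ext^1(K^j,K^{j-1})$. The first lemma is the dimension shifting argument of \cite[Proposition 2.2]{JKv} and \cite[Section 4]{EN2}, with the degrees recorded.

\begin{lemma}\label{3.1}
Assume $(V_m)$. Let $X^\bullet$ be admissible and $Y\in\cM$, and write $E^t=\Ext^t(-,Y)$.
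\begin{itemize}
\item[(1)] The map $E^{kn}(K^j)\to E^{kn}(X^j)$ is injective for $0\leq k\leq m$ and $0\leq j\leq n-1$.
\item[(2)] For $0\leq k<m$ the sequence
\[
E^{kn}(X^{n+1})\to\cdots\to E^{kn}(X^0)\to E^{(k+1)n}(X^{n+1})\to E^{(k+1)n}(X^n)
\]
is exact, where the connecting map is multiplication by $\varepsilon_1\cdots\varepsilon_n$. The same holds for the covariant sequence.
\end{itemize}
\begin{proof}
Induction on $j$, in either direction, shows that $E^s(K^j)=0$ if $\Ext^r(\cM,\cM)$ vanishes for $s-j\leq r\leq s$, and also if it vanishes for $s\leq r\leq s+n-j$. Put $t=kn$.

(1) The case $j=0$ is trivial. For $j\geq1$ the kernel is a quotient of $E^{t-1}(K^{j-1})$, which is zero by the first criterion.

(2) For $1\leq j\leq n-1$ the cokernel of $E^t(X^{j+1})\to E^t(K^j)$ embeds in $E^{t+1}(K^{j+1})$, which is zero by the second criterion. Combined with (1) and the exact sequences $E^t(K^j)\to E^t(X^j)\to E^t(K^{j-1})$, this gives exactness at $X^n,\dots,X^1$.

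The connecting map is the composite of the maps $E^{t+j-1}(K^{j-1})\to E^{t+j}(K^j)$ for $1\leq j\leq n$. By $(V_m)$ these are injective for $j\geq2$ and surjective for $j\leq n-1$. So the composite has the kernel of the first map and the image of the last, which gives exactness at the two remaining places. Only $(V_m)$ and acyclicity were used, so the argument also applies in $\cE^{op}$.
\end{proof}
\end{lemma}

The next lemma identifies $\Ext^{kn}$ with a tensor power of the bimodule $\Ext^n$. Compare the definition of higher extensions in \cite{GNP}. The surjectivity in (3) corresponds to \cite[Theorem 4.3]{EN2}.

\begin{lemma}\label{3.2}
Assume $(V_m)$, and let $1\leq k\leq m$ and $X,Y\in\cM$.
\begin{itemize}
\item[(1)] Every element of $\Ext^{kn}(X,Y)$ is a product $\omega\delta$ with $Z\in\cM$, $\delta\in\Ext^n(X,Z)$ and $\omega\in\Ext^{(k-1)n}(Z,Y)$.
\item[(2)] If such a product is zero, there are a morphism $u:Z\to Z'$ in $\cM$ and $\omega'\in\Ext^{(k-1)n}(Z',Y)$ with $\omega=\omega'u$ and $u\delta=0$.
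\item[(3)] The natural map $\nExt^k(X,Y)\to\Ext^{kn}(X,Y)$ is bijective.
\end{itemize}
\begin{proof}
For (1), apply Lemma \ref{3.1}(2) to an admissible sequence whose last map annihilates the given element. Such a sequence exists by (A3). For (2), represent $\delta$ by an admissible sequence, using (A2). Let $u$ be its first map and apply Lemma \ref{3.1}(2).

We prove (3) by induction on $k$, starting from (A2). Surjectivity follows from (1). Suppose that $\omega_1\delta_1,\omega_2\delta_2\in\nExt^k(X,Y)$ have the same image, where $\delta_i\in\nExt^1(X,Z_i)$. Apply (2) to $Z=Z_1\oplus Z_2$, $\omega=(\omega_1,-\omega_2)$ and $\delta=\binom{\delta_1}{\delta_2}$. We get $\omega'$ and $u=(u_1,u_2)$ with
\[
\omega_1=\omega'u_1,\qquad\omega_2=\omega'(-u_2),\qquad u_1\delta_1=(-u_2)\delta_2.
\]
By induction these equations hold in $\nExt^{k-1}$ and $\nExt^1$. Hence $\omega_1\delta_1=\omega'(u_1\delta_1)=\omega_2\delta_2$ in $\nExt^k(X,Y)$.
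\end{proof}
\end{lemma}

\begin{theorem}\label{3.3}
The following conditions are equivalent.
\begin{itemize}
\item[(1)] $\Ext^i(\cM,\cM)=0$ for all $i\notin n\ZZ$.
\item[(2)] $\Ext^i(\cM,\cM)=0$ for $n<i<2n$.
\item[(3)] $\Ext^n(X^n,Y)\to\cdots\to\Ext^n(X^0,Y)$ is exact for all admissible $X^\bullet$ and all $Y\in\cM$.
\item[(4)] $\cM$ is $n\ZZ$-exact.
\end{itemize}
If they hold, then $\nExt^k(X,Y)\cong\Ext^{kn}(X,Y)$ for all $k\geq1$ and $X,Y\in\cM$.
\begin{proof}
Lemmas \ref{3.1} and \ref{3.2} show that (1) implies (4) and the last assertion. The implication $(4)\Rightarrow(3)$ follows from (A2), $(1)\Rightarrow(2)$ is trivial, and $(2)\Rightarrow(3)$ is Lemma \ref{3.1} with $m=2$. It remains to show that (3) and $(V_m)$ imply $(V_{m+1})$.

We first claim that for admissible $X^\bullet$ the complex $\Ext^{mn}(X^\bullet,Y)$ is exact at $X^j$ for $1\leq j\leq n-1$. Let $\xi\in\Ext^{mn}(X^j,Y)$ satisfy $\xi d^{j-1}=0$, and write $\xi=\omega\delta$ as in Lemma \ref{3.2}(1). Since $\omega(\delta d^{j-1})=0$, Lemma \ref{3.2}(2) gives $\omega=\omega'u$ with $u\delta d^{j-1}=0$. By (3) we have $u\delta=\delta'd^j$ for some $\delta'$. Thus $\xi=(\omega'\delta')d^j$, as claimed.

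Now we prove $\Ext^{mn+i}(\cM,\cM)=0$ by induction on $i\in\{1,\dots,n-1\}$. Let $\xi\in\Ext^{mn+i}(X,Y)$. By (A3) there is an admissible $X^\bullet$ with $X^{n+1}=X$ and $\xi d^n=0$. So $\xi$ is a multiple of $\varepsilon_n$. Put $j=n-i$. By induction $\Ext^{mn+l-j}(X^l,Y)=0$ for $j<l<n$, and therefore we can continue to divide until
\[
\xi=\eta\,\varepsilon_{j+1}\cdots\varepsilon_n\quad\text{with}\quad\eta\in\Ext^{mn}(K^j,Y).
\]
We have $\eta q_jd^{j-1}=0$. By the claim, $\eta q_j=\zeta d^j=\zeta\iota_jq_j$ for some $\zeta\in\Ext^{mn}(X^{j+1},Y)$. Lemma \ref{3.1}(1) gives $\eta=\zeta\iota_j$. Since $\iota_j\varepsilon_{j+1}=0$, we obtain $\xi=0$.
\end{proof}
\end{theorem}

\begin{corollary}
An $n$-cluster tilting subcategory $\cM$ of a small exact category is $n\ZZ$-cluster tilting if and only if $\Ext^i(\cM,\cM)=0$ for $n<i<2n$.
\begin{proof}
Idempotent completion preserves $n$-cluster tilting subcategories and extension groups \cite[Proposition 2.3 and its proof]{Kv3}. Now use Proposition \ref{2.5} and Theorem \ref{3.3}.
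\end{proof}
\end{corollary}

No degree can be omitted from this range, as we show next.

\begin{proof}[Proof of Theorem \ref{1.3}(1)]
Put $d=2n-j$ and $\Lambda=\Lambda_d$. The global dimension of $\Lambda$ is $d<n$. Let $\nu$ be the Serre functor of $D^b(\modd\Lambda)$. By \cite[Theorem 1.23]{I2},
\[
\cU=\add\{\nu^r\Lambda[-rn]\mid r\in\ZZ\}
\]
is $n$-cluster tilting in $D^b(\modd\Lambda)$. By \cite{H} this derived category is the stable category of the finite dimensional modules over the repetitive algebra of $\Lambda$. The preimage $\cM$ of $\cU$ is $n$-cluster tilting in this Frobenius abelian category. For $i>0$ we have $\Ext^i(\cM,\cM)\neq0$ if and only if $\Hom(\cU,\cU[i])\neq0$, that is, if and only if $H^{i-rn}(\nu^r\Lambda)\neq0$ for some $r$.

We have $\nu^mS_0=P_m$ for $1\leq m\leq d$, $\nu^{d+1}S_0=S_d$ and $\nu^{d+2}S_0=S_0[d]$. So $\nu^mS_0$ is a stalk complex in degree $-d\lfloor m/(d+2)\rfloor$, and $\nu^r\Lambda=\bigoplus_{m=r}^{r+d}\nu^mS_0$. The degrees in question are therefore
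\[
i=rn-d\left\lfloor\frac m{d+2}\right\rfloor,\qquad r\leq m\leq r+d.
\]
For $r\leq0$ the floor is at least $r$, so $i\leq0$. For $r=1$ we get $i=n$, and for $r=2$ we get $2n-d$ and $2n$. For $r\geq3$ the floor is at most $r-2$, so $i>2n$. Hence $2n-d=j$ is the only value strictly between $n$ and $2n$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Cluster tilting completions}
In this section we prove Theorem \ref{1.2}. Given an object $C$, we adjoin the terms of a coresolution of $C$ and then kill the unwanted extensions. The homotopies that we add are defined on modules which are acyclic on the old objects, and this keeps the original category fully embedded. The tools are those of Drinfeld's dg quotient \cite{D}, tensor categories with a deformed differential as in \cite{Ke2}, and Quillen's small object argument.

\subsection{Dg categories}
We refer to \cite{Ke1} for dg categories. They are small and linear over $\Bbbk$, which in this section is $\ZZ$ or a field, and $\otimes$ means $\otimes_\Bbbk$. A triangulated category is {\em algebraic} if it is equivalent to $H^0$ of a pretriangulated dg category.

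A dg category is {\em flat} if its morphism complexes are degreewise flat over $\Bbbk$. Every dg category is quasi-equivalent to a flat one, for instance to a semi-free resolution \cite{D}. Semi-free modules over a flat dg category have degreewise flat values. We identify an object $B$ of a dg category $\cB$ with the right module $\cB(-,B)$. It is compact in the derived category $D(\cB)$, and $\Hom(B,Y[i])=H^iY(B)$. For $\cB\subseteq\cB'$, derived induction $D(\cB)\to D(\cB')$ is a triangle functor which preserves coproducts and representable modules.

To treat both parts of Theorem \ref{1.2} at once, we fix $G=0$ or $G=n\ZZ$. A set $\cA$ of objects is {\em $G$-rigid} if
\[
\Hom(A,A'[i+g])=0\quad\text{for all }A,A'\in\cA,\ 0<i<n,\ g\in G.
\]
A complex of $\Bbbk$-modules is {\em $G$-flat} if it is degreewise flat and its cohomology is flat and concentrated in degrees belonging to $G$. For a $G$-flat complex $N$ and any complex $Y$, the K\"unneth formula gives
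\begin{equation}\label{kunneth}
H^*(Y\otimes N)\cong H^*(Y)\otimes H^*(N).
\end{equation}
The $G$-flat complexes are closed under direct sums, tensor products, directed unions and shifts by elements of $G$. They are also closed under extensions, because $G$ and $G+1$ are disjoint.

\begin{lemma}\label{4.1}
Let $\cB$ be a flat dg category. Let $x_\alpha:N_\alpha\to W_\alpha[1]$ be a family of morphisms in $D(\cB)$, with $N_\alpha$ semi-free and $W_\alpha\in\cB$. There is a flat dg category $\cB'\supseteq\cB$ with the same objects such that the following hold.
\begin{itemize}
\item[(1)] Every $x_\alpha$ induces the zero morphism in $D(\cB')$.
\item[(2)] For every dg $\cB$-module $Y$ and every $B\in\cB$, the complex $(Y\otimes_\cB\cB')(B)$ has an exhaustive filtration $Y(B)=F_0\subseteq F_1\subseteq\cdots$ with
\[
F_r/F_{r-1}\cong\bigoplus_{\alpha_1,\dots,\alpha_r}Y(W_{\alpha_1})\otimes N_{\alpha_1}(W_{\alpha_2})\otimes\cdots\otimes N_{\alpha_{r-1}}(W_{\alpha_r})\otimes N_{\alpha_r}(B).
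\]
\end{itemize}
\begin{proof}
Represent $x_\alpha$ by a closed map $\xi_\alpha:N_\alpha\to\cB(-,W_\alpha)$ of degree $1$. Consider the bimodule
\[
V(B,B')=\bigoplus_\alpha\cB(W_\alpha,B')\otimes N_\alpha(B).
\]
Let $\cB'=\bigoplus_{r\geq0}V^{\otimes_\cB r}$ be its tensor category. We give $\cB'$ the derivation which extends the differential of $\cB$ and satisfies
\[
d(1\otimes y)=1\otimes dy+\xi_\alpha(y)\qquad(y\in N_\alpha(B)).
\]
It is well defined because $\xi_\alpha$ is $\cB$-linear, and $d^2=0$ because $d\xi_\alpha(y)=-\xi_\alpha(dy)$. The map $y\otimes b\mapsto(1\otimes y)b$ is a null-homotopy of $\xi_\alpha\otimes_\cB\cB'$, which proves (1).

The filtration of $\cB'$ by tensor length consists of dg sub-bimodules. It is split as a filtration of graded bimodules, and its quotients are the dg bimodules $V^{\otimes_\cB r}$. Tensoring with $Y$ gives (2). Taking $Y$ representable shows that $\cB'$ is flat.
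\end{proof}
\end{lemma}

\subsection{Adjoining a coresolution}

\begin{proposition}\label{4.2}
Let $\cC$ be a flat dg category, $\cA$ a $G$-rigid set of objects of $\cC$, and $C\in\cC$. There are a flat dg category $\cB\supseteq\cC$, objects $Z_1,\dots,Z_{n-1}\in\cB$ and triangles
\begin{equation}\label{tower}
C_j\to Z_j\to C_{j+1}\to C_j[1]\qquad(1\leq j\leq n-1)
\end{equation}
in $D(\cB)$, with $C_1=C$, such that the following hold.
\begin{itemize}
\item[(1)] $\cC(T,T')\to\cB(T,T')$ is a quasi-isomorphism for all $T,T'\in\cC$.
\item[(2)] $\cA\cup\{Z_1,\dots,Z_{n-1},C_n\}$ is $G$-rigid.
\item[(3)] If $\Hom(C,A[g-s])=0$ for all $A\in\cA$, $g\in G$ and $0\leq s\leq n-2$, then $\cB(Z_j,T)=0$ for all $T\in\cC$ and $1\leq j\leq n-1$.
\end{itemize}
\begin{proof}
Throughout, $g$ ranges over $G$. In each derived category that occurs, $\cP$ denotes the class of coproducts of objects $A[g]$ with $A\in\cA$.

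\smallskip\noindent{\em Step 1. A resolution in $D(\cC)$.}
Put $Q_n=C[n-1]$. For $j=n,\dots,2$ choose a triangle
\[
Q_{j-1}\to R_j\to Q_j\to Q_{j-1}[1]
\]
in which $R_j\to Q_j$ is a right $\cP$-approximation, and put $R_1=Q_1$. By compactness, $\Hom(A,\cP[i])=0$ for $A\in\cA$ and $0<i<n$. Descending induction on $j$ then gives $\Hom(A,Q_j[i+g])=0$ for $1\leq i\leq n-j$. In particular
\begin{equation}\label{Rrigid}
\Hom(A,R_j[i+g])=0\qquad(A\in\cA,\ 0<i<n,\ 1\leq j\leq n).
\end{equation}
By construction $C\in R_n[1-n]*\cdots*R_2[-1]*R_1$. By associativity of $*$ there are triangles $D_j\to R_j\to D_{j+1}\to D_j[1]$ for $1\leq j\leq n-1$, with $D_1=C$ and
\begin{equation}\label{Dj}
D_j\in\cP[j-n]*\cdots*\cP[-1]*\cP\qquad(2\leq j\leq n).
\end{equation}
Take $D_1=\cC(-,C)$ and choose the other $D_j$ semi-free. Replace $R_j$ by the mapping cone of a chain map representing $D_{j+1}[-1]\to D_j$. Then we have exact sequences of semi-free modules
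\[
0\to D_j\to R_j\to D_{j+1}\to0\qquad(1\leq j\leq n-1).
\]

\smallskip\noindent{\em Step 2. The new objects.}
Let $\cB_0$ be obtained from $\cC$ by adding objects $Z_1,\dots,Z_{n-1}$ with
\[
\cB_0(T,Z_j)=R_j(T),\qquad\cB_0(Z_j,Z_j)=\Bbbk\cdot1,\qquad\cB_0(Z_j,Z_{j+1})=\Bbbk\cdot\partial_j
\]
for $T\in\cC$. All other morphism complexes with source $Z_j$ are zero. The morphism $\partial_j$ is closed of degree $0$ and acts through $R_j\to D_{j+1}\to R_{j+1}$. Two consecutive such maps compose to zero, so $\cB_0$ is a flat dg category. Induction from $\cC$ to $\cB_0$ is extension by zero. By \eqref{Rrigid} the set
\[
\cW=\cA\cup\{Z_1,\dots,Z_{n-1}\}
\]
is $G$-rigid in $\cB_0$.

The module $C_1=\cB_0(-,C)$ embeds in $Z_1$ through $D_1\to R_1$. Define inductively $C_{j+1}=Z_j/C_j$. This module restricts to $D_{j+1}$ on $\cC$, has value $\Bbbk$ at $Z_j$, and vanishes at the other new objects. If $j\leq n-2$, then $\partial_j$ induces an embedding $C_{j+1}\to Z_{j+1}$, so the induction continues. We obtain the triangles \eqref{tower} in $D(\cB_0)$. We also obtain triangles
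\begin{equation}\label{DCN}
D_j\to C_j\to N_j\to D_j[1]\qquad(2\leq j\leq n),
\end{equation}
where $N_j$ is a semi-free resolution of the module with value $\Bbbk$ at $Z_{j-1}$ and value zero at every other object.

\smallskip\noindent{\em Step 3. Killing extensions.}
We construct flat dg categories $\cB_0\subseteq\cB_1\subseteq\cdots$ with the same objects. Induced modules keep their names, so \eqref{tower}, \eqref{Dj} and \eqref{DCN} hold at each stage. We maintain the following properties, which hold for $m=0$.
\begin{itemize}
\item[(a)] $\cC(T,T')\to\cB_m(T,T')$ is a quasi-isomorphism for $T,T'\in\cC$.
\item[(b)] Over $\cB_m$, all values of the modules $N_j$ are $G$-flat, and their values on $\cC$ are acyclic.
\item[(c)] $\cW$ is $G$-rigid in $\cB_m$.
\end{itemize}
Suppose that $\cB_m$ is given. Consider all nonzero morphisms $y:C_j\to W[1+g]$ in $D(\cB_m)$ with $2\leq j\leq n$ and $W\in\cW$. By (c) we have $\Hom(\cP[-s],W[1+g])=0$ for $0\leq s\leq n-2$. So \eqref{Dj} gives $\Hom(D_j,W[1+g])=0$, and $y$ factors through a morphism $x:N_j\to W[1+g]$. Choose one $x$ for each $y$, and apply Lemma \ref{4.1} to the family of all $x[-g]:N_j[-g]\to W[1]$. The result is $\cB_{m+1}$, over which every $y$ vanishes.

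We check the three properties with Lemma \ref{4.1}(2). If $B\in\cC$, then the last factor of each summand of $F_r/F_{r-1}$ is acyclic. By \eqref{kunneth} the map $Y(B)\to(Y\otimes_{\cB_m}\cB_{m+1})(B)$ is then a quasi-isomorphism. This gives (a) and the second part of (b). For $Y=N_j$ all tensor factors are $G$-flat, which gives the first part of (b). Finally let $Y$ be represented by an object of $\cW$ and let $B\in\cW$. Then $Y(B)$ and the $Y(W_\alpha)$ have no cohomology in the degrees $i+g$ with $0<i<n$, and all the other factors are $G$-flat. So (c) follows from \eqref{kunneth}.

Put $\cB=\bigcup_m\cB_m$. Properties (a), (b) and (c) pass to $\cB$, and (a) is assertion (1). Each $C_j$ is a finite extension of shifts of representable modules. Hence $\Hom(C_j,W[1+g])$ over $\cB$ is the colimit of the same groups over the $\cB_m$, and
\begin{equation}\label{killed}
\Hom(C_j,W[1+g])=0\qquad(2\leq j\leq n,\ W\in\cW).
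\end{equation}

\smallskip\noindent{\em Step 4. Proof of (2).}
We work in $D(\cB)$. Let $W\in\cW$. For $2\leq i\leq j-1$ there is an exact sequence
\[
\Hom(C_{j-1},W[i-1+g])\to\Hom(C_j,W[i+g])\to\Hom(Z_{j-1},W[i+g])=0.
\]
Starting from \eqref{killed}, induction on $j$ gives $\Hom(C_j,W[i+g])=0$ for $1\leq i\leq j-1$. In particular
\begin{equation}\label{left}
\Hom(C_n,W[i+g])=0\qquad(0<i<n).
\end{equation}
Next, $D_n\in\cP$. So (b), (c) and \eqref{DCN} give $\Hom(W,C_n[i+g])=0$ for $0<i<n$.

It remains to treat $\Hom(C_n,C_n[i+g])$ for $0<i<n$. By \eqref{left}, the connecting maps of \eqref{tower} induce injections
\begin{align*}
\Hom(C_n,C_n[i+g])&\hookrightarrow\Hom(C_n,C_{n-1}[i+1+g])\hookrightarrow\cdots\\
&\hookrightarrow\Hom(C_n,C_{i+1}[n-1+g]).
\end{align*}
We show that the last group vanishes by applying \eqref{DCN} with $j=i+1$. By \eqref{Dj},
\[
D_{i+1}[n-1+g]\in\cP[i]*\cdots*\cP[n-1].
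\]
Since $C_n$ is compact, \eqref{left} shows that it has no nonzero maps to this object. On the other hand,
\[
C_n\in Z_{n-1}*Z_{n-2}[1]*\cdots*Z_1[n-2]*C[n-1].
\]
By (b), the complex $N_{i+1}(C)$ is acyclic, and $H^{n-1-s+g}N_{i+1}(Z_l)=0$ for all $l$ and $0\leq s\leq n-2$. Hence $\Hom(C_n,N_{i+1}[n-1+g])=0$. This proves (2).

\smallskip\noindent{\em Step 5. Proof of (3).}
We show by induction on $m$ that $\cB_m(Z_j,T)=0$ for all $j$ and all $T\in\cC$. This holds for $m=0$. If it holds for $m$, then for $A\in\cA$ and $2\leq j\leq n$, \eqref{tower} and (a) give
\[
\Hom(C_j,A[1+g])\cong\Hom(C[j-1],A[1+g])=0.
\]
So every object $W_\alpha$ used in the construction of $\cB_{m+1}$ is one of the new objects. For $Y=\cB_m(-,T)$ and $B=Z_j$, all terms in Lemma \ref{4.1}(2) are then zero.
\end{proof}
\end{proposition}

We can now iterate this construction.

\begin{proof}[Proof of Theorem \ref{1.2}]
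Write $\cT=H^0\cC$ with $\cC$ flat and pretriangulated. Take $G=0$ for the first assertion and $G=n\ZZ$ for the second. Then $\cA$ is $G$-rigid.

For $C\in\cC$, apply Proposition \ref{4.2} and let $\cC^+$ be the dg category of finite one-sided twisted complexes over $\cB$. It is flat and pretriangulated, the inclusion $\cC\subseteq\cC^+$ is a quasi-isomorphism on morphism complexes, and $C_n$ is isomorphic to an object of $\cC^+$. The set $\cA^+=\cA\cup\{Z_1,\dots,Z_{n-1},C_n\}$ is $G$-rigid, and in $H^0\cC^+$ we have
\[
C\in\cA^+[1-n]*\cdots*\cA^+[-1]*\cA^+.
\]
Well-order the objects of $\cC$ and apply this step to each of them in turn, taking unions at limit ordinals. Then repeat the whole procedure countably many times and take the union. Directed unions preserve flatness, pretriangulatedness and $G$-rigidity, and the morphism complexes between given objects change only by quasi-isomorphisms. We obtain a small pretriangulated dg category $\cC'$, a fully faithful triangle functor $\cT\to H^0\cC'$, and a $G$-rigid set $\cA'\supseteq\cA$ with
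\[
H^0\cC'=\cA'[1-n]*\cdots*\cA'.
\]
Let $\cT'=\per\cC'$ be the idempotent completion of $H^0\cC'$, and put $\cU=\add\{A[g]\mid A\in\cA',\ g\in G\}$. Then $\cU$ is $n$-rigid, and $\cU[n]=\cU$ if $G=n\ZZ$.

Every $E\in\cT'$ is a direct summand of an object $E'$ which lies in a triangle
\[
E''\to E'\to U\to E''[1],\qquad U\in\cU,\quad E''\in\cU[1-n]*\cdots*\cU[-1].
\]
Since $\Hom(E'',\cU)=0$, the composite $E\to E'\to U$ is a left $\cU$-approximation. If $\Hom(\cU,E[i])=0$ for $0<i<n$, then $\Hom(E'',E)=0$. In that case the projection $E'\to E$ factors through $U$, and so $E\in\cU$. Applying the same decomposition to $E[1-n]$ shows that $E$ is also a summand of an object of $\cU*\cdots*\cU[n-1]$. The dual argument now gives right approximations and the other orthogonality condition. Hence $\cU$ is $n$-cluster tilting.
\end{proof}

If $\cT$ has an enhancement over a field $\Bbbk$, the proof shows that $\cT'$ and the functor $\cT\to\cT'$ can be taken $\Bbbk$-linear.

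%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Derived hulls}
We combine the two previous sections to construct derived hulls, and then show that there need not be a universal one.

\begin{proof}[Proof of Theorem \ref{1.1}]
Put $\cL=\cL(\cM)$. By Proposition \ref{2.5} and Theorem \ref{3.3}, conditions (1), (2) and (4) are equivalent. Condition (1) is self-dual and (3) is condition (2) for $\cM^{op}$, so (1) and (3) are equivalent. The implication $(6)\Rightarrow(5)$ is trivial. For $(5)\Rightarrow(2)$, apply $\Hom_\cF(-,\Sigma Y)$ to the $(n+2)$-angle determined by $X^\bullet$.

Assume (4). By Theorem \ref{3.3}, for $X,Y\in\cM$ the group $\Hom_{D^b(\cL)}(X,Y[i])$ is zero unless $i=kn$ with $k\geq0$, in which case it is $\nExt^k(X,Y)$. The triangulated subcategory $\cT$ of $D^b(\cL)$ generated by $\cM$ is small. It is algebraic, being enhanced by complexes of injectives. Theorem \ref{1.2} gives a fully faithful triangle functor $\cT\to\cT'$ and an $n\ZZ$-cluster tilting subcategory $\cF$ of $\cT'$ containing $\cM$.

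An admissible sequence is a splice of short exact sequences of $\cL$, and their terms lie in $\cT$. Let $\theta[X^\bullet]$ be the composite of the corresponding connecting morphisms. Up to a sign depending only on $n$, this is the Yoneda class of $X^\bullet$. So $\theta$ is a natural isomorphism, and its composites give the required isomorphisms for all $k>0$. By Theorem \ref{2.2}, $X^\bullet$ and $\theta[X^\bullet]$ form an $(n+2)$-angle. This proves (6).
\end{proof}

\begin{remark}
(1) In a derived hull $\cM$ is $n$-extension closed, because $\theta$ is surjective. The admissible sequences are exactly the sequences underlying $(n+2)$-angles with terms in $\cM$. Indeed, such a sequence is $n$-exact since $\Hom(\Sigma\cM,\cM)=0$. It is weakly isomorphic to an admissible sequence with the same connecting morphism, by the axiom on completing morphisms of $(n+2)$-angles.

(2) Taking $G=0$ in the proof above, every small $n$-exact category embeds in an $n$-cluster tilting subcategory of an algebraic triangulated category, with the same groups $\Ext^i$ as in $\cL(\cM)$. Being $n\ZZ$-exact is precisely what allows this subcategory to be stable under $[n]$.

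(3) The construction is transfinite and gives no control on dimensions. We make no claim about the existence of Hom-finite derived hulls.
\end{remark}

For $n=1$ the bounded derived category is generated by $\cM$ and maps to every derived hull. The next definition keeps only a weak form of these two properties. Both would follow if functors on $\cM$ compatible with extensions extended uniquely to the larger category. Until the end of the section, categories and functors are linear over a field $\Bbbk$. An {\em angulated functor} is an additive functor which commutes with $\Sigma$, up to a given natural isomorphism, and preserves $(n+2)$-angles.

\begin{definition}\label{5.2}
An angulated embedding $\cM\to\cD$ is {\em universal} if the following hold.
\begin{itemize}
\item[(U1)] Every derived hull $\cM\to\cF$ extends, up to isomorphism, to an angulated functor $\cD\to\cF$.
\item[(U2)] Every angulated functor on $\cD$ which vanishes on $\cM$ is zero.
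\end{itemize}
\end{definition}

\begin{proof}[Proof of Theorem \ref{1.3}(2)]
Let $\cM=\cM_{2n}\subseteq\modd\Lambda_{2n}$. This category is $n\ZZ$-abelian, and for $n=2$ it is the example of \cite{JKu}. Let $f$ be the composite $P_n\xrightarrow{p}S_n\xrightarrow{\iota}P_{n+1}$, and let $E$ be the complex
\[
P_n\xrightarrow{f}P_{n+1}\to\cdots\to P_{2n}
\]
in degrees $-n,\dots,0$. It is a truncation of the minimal projective resolution of $S_{2n}$. Since $\cM$ is $n$-rigid, $\Hom(E,\cM[i])=0$ for $i\neq0,n$.

Thus $C=E[1]$ satisfies the hypothesis of Proposition \ref{4.2}(3), with $G=n\ZZ$, $\cA=\cM$ and $\cC$ an enhancement of $D^b(\modd\Lambda_{2n})$. Apply that proposition, and then apply Theorem \ref{1.2} to the enlarged rigid set. As in the proof of Theorem \ref{1.1}, we obtain a derived hull $\cF\subseteq\cT'$ of $\cM$. It contains $Z=Z_1\oplus\cdots\oplus Z_{n-1}$ and $C_n$, and $\Hom(Z,\cM[i])=0$ for all $i$.

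Let $\cV$ be the category of $\ZZ$-graded vector spaces, viewed as the $n\ZZ$-cluster tilting subcategory of $D(\Bbbk)$ of complexes with cohomology in degrees divisible by $n$. Every exact sequence of the shape of an $(n+2)$-angle in $\cV$ is a direct sum of rotations of trivial ones, and so it is an $(n+2)$-angle. Therefore
\[
\Phi=\bigoplus_{l\in\ZZ}\Hom(Z,\Sigma^l-):\cF\to\cV
\]
is an angulated functor. It vanishes on $\cM$.

Suppose that $\cM\to\cD$ is universal. Then (U1) gives $H:\cD\to\cF$, and (U2) gives $\Phi H=0$. Complete $f$ to an $(n+2)$-angle in $\cD$ and apply $H$. We get an $(n+2)$-angle
\[
P_n\xrightarrow{f}P_{n+1}\xrightarrow{h}V\to\cdots
\]
in $\cF$ with $\Phi(V)=0$. As $Z,V\in\cF$, it follows that $\Hom(Z,V[i])=0$ for all $i\in\ZZ$. The triangles \eqref{tower} now give
\[
\Hom(E,V[n-1])=\Hom(C[n-1],V[2n-1])\cong\Hom(C_n,V[2n-1])=0.
\]
Since $hf=0$, the map $h$ extends to $\Cone(f)$. The complex $\Cone(f)[n-1]$ is a quotient complex of $E$, and $\iota$ defines a chain map $S_n[n-1]\to E$. Up to sign, the composite
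\[
S_n[n-1]\to E\to\Cone(f)[n-1]\to V[n-1]
\]
is $(h\iota)[n-1]$. Hence $h\iota=0$, and by exactness of the $(n+2)$-angle, $\iota$ factors through $f=\iota p$. This means that $p:P_n\to S_n$ splits, a contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{An $n\mathbb{Z}$-exact category which is not cluster tilting}
In this section we prove Theorem \ref{1.3}(3). The obstruction is an infinite family of objects which are all filtered by the same finitely many objects.

Let $\cA$ be the category of eventually constant sequences $X=(X_l)_{l\geq1}$ in $\modd\Lambda_n$, with eventually constant sequences of homomorphisms as morphisms. It is a directed union of finite products of copies of $\modd\Lambda_n$. So it is abelian, and extension groups and approximations are computed at each place $l$ separately. The sequences with all terms in $\cM_n$ form an $n\ZZ$-cluster tilting subcategory $\cN$ of $\cA$.

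For $X\in\cN$, let $\mu_l(X)$ be the multiplicity of $S_0$ as a direct summand of $X_l$, and let $\mu_\infty(X)$ be its value for large $l$. Define
\[
\cM=\{X\in\cN\mid\mu_l(X)=\mu_\infty(X)\text{ for all }l>\mu_\infty(X)\}.
\]
This subcategory is closed under finite direct sums and contains the constant sequences. Let $S$ be the constant sequence $S_0$. For every $X\in\cN$ we have $X\oplus S^r\in\cM$ for all large $r$. In particular $\cN$ is the idempotent completion of $\cM$.

\begin{lemma}\label{6.1}
With all its $n$-exact sequences as admissible sequences, $\cM$ is an $n\ZZ$-exact category.
\begin{proof}
Every object of $\cN$ is a summand of an object of $\cM$. So a sequence in $\cM$ is $n$-exact in $\cM$ if and only if it is $n$-exact in $\cN$, that is, exact in $\cA$. The class is trivially closed under weak isomorphisms.

Given a complex in $\cN$ and degrees $a<b$, we may add a copy of $S^r\xrightarrow{1}S^r$ in degrees $i,i+1$ for each $a\leq i<b$. For large $r$ this moves the terms of degrees $a,\dots,b$ into $\cM$, and it does not change the homotopy type. We call this padding in $[a,b]$.

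A monomorphism of $\cA$ between objects of $\cM$ is the first map of an $n$-exact sequence in $\cN$. Padding in $[2,n+1]$, which is possible since $n\geq2$, shows that it is an admissible monomorphism of $\cM$. This proves (E1). For (E2), take a complex $Y^0\to\cdots\to Y^n$ given by (E2) in $\cN$ and pad it in $[1,n]$. The mapping cone changes by a contractible summand, and $Y^0\to Y^1$ remains a monomorphism. The dual axioms follow in the same way.

Padding in $[1,n]$ also shows that $\nExt^1_\cM(X,Y)\to\nExt^1_\cN(X,Y)$ is surjective for $X,Y\in\cM$. It is injective because $\cM$ is full in $\cN$. So $\cM$ inherits condition (2) of Theorem \ref{1.1} from $\cN$.
\end{proof}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{1.3}(3)]
Suppose that $\cM$ is an $n$-cluster tilting subcategory of an exact category $\cE$, and that its admissible sequences are acyclic in the idempotent completion $\widetilde\cE$. We regard $\cN$ as a subcategory of $\widetilde\cE$. Recall that $\cE$ is closed under extensions in $\widetilde\cE$ \cite[A.9.1]{TT}. Let $X^\bullet$ be the constant admissible sequence
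\[
S_0\to P_1\to\cdots\to P_n\to S_n,
\]
and split it into conflations $K^{i-1}\to X^i\to K^i$ of $\widetilde\cE$, with $K^0=X^0$ and $K^n=X^{n+1}$.

We claim that for $0\leq i\leq n$ there is $M_i\in\cM$ with $K^i\oplus M_i\in\cE$. Take $M_0=0$. Given $M_{i-1}$, put $A=K^{i-1}\oplus M_{i-1}$ and $B=X^i\oplus M_{i-1}$, and choose $L$ with $K^i\oplus L\in\cE$. The conflation $A\to B\oplus L\to K^i\oplus L$ shows that $B\oplus L\in\cE$. Choose a deflation $M_i\to B\oplus L$ in $\cE$ with $M_i\in\cM$. Then $K^i\oplus M_i$ is an extension of $K^i\oplus B\oplus L\in\cE$ by the kernel of this deflation. So it lies in $\cE$, and the claim follows.

Put $M=M_0\oplus\cdots\oplus M_n$ and fix $l>\mu_\infty(M)$. In $\cN$ we have $X^\bullet=X'^\bullet\oplus X''^\bullet$, where $X'^\bullet$ is concentrated at the place $l$ and $X''^\bullet$ vanishes there. Both summands are acyclic in $\widetilde\cE$, since $\widetilde\cE$ is idempotent complete. Accordingly $K^i=K'^i\oplus K''^i$. Consider
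\[
B_l=\bigoplus_{i\text{ even}}X'^i\ \oplus\bigoplus_{i\text{ odd}}X''^i\in\cN.
\]
The first sum has a filtration by inflations with successive quotients $K'^0,\dots,K'^n$. The second has one with successive quotients $K''^0,\dots,K''^n$. Hence $B_l\oplus M$ has a filtration with successive quotients $K^i\oplus M_i\in\cE$, and so $B_l\oplus M\in\cE$.

This object is a retract of an object of $\cM$. By the orthogonality condition in the definition of an $n$-cluster tilting subcategory, it lies in $\cM$. But $\mu_l(B_l)=1$ and $\mu_\infty(B_l)=0$. Therefore $l>\mu_\infty(B_l\oplus M)$ and
\[
\mu_l(B_l\oplus M)=\mu_\infty(M)+1\neq\mu_\infty(B_l\oplus M),
\]
which contradicts the definition of $\cM$. Together with Lemma \ref{6.1}, this proves the theorem.
\end{proof}

\end{document}
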